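\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The diameter of the emerging giant component]{The diameter of the emerging giant component\\ via counting geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GC$ be the largest component of the Erd\H{o}s-R\'enyi random graph $\cG(n,p)$ with $p=\frac{1+\epsilon}{n}$, where $\epsilon\to0$ and $\epsilon^3n\to\infty$. Ding, Kim, Lubetzky and Peres showed that the diameter of $\GC$ is with high probability $(3+o(1))\epsilon^{-1}\log(\epsilon^3n)$, using a structure theorem for $\GC$ and first-passage percolation. Riordan and Wormald obtained a sharper form by a detailed analysis of branching processes.

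We give a short elementary proof of this asymptotic formula, valid however slowly $\epsilon^3n$ diverges. The upper bound is a first moment count of geodesics: a long path almost always has a shortcut. The lower bound comes from attaching two subcritical components to the giant by single edges. Both bounds rest on one Laplace transform estimate for breadth-first search.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} discovered that the random graph $\cG(n,p)$ acquires a giant component as $np$ passes $1$. By the work of Bollob\'as \cite{Bollobas} and {\L}uczak \cite{Luczak90}, the change takes place within the \emph{critical window} $np=1+O(n^{-1/3})$. Just above this window, at $p=(1+\epsilon)/n$ with $\epsilon\to0$ and $\epsilon^3n\to\infty$, the largest component $\GC$ has about $2\epsilon n$ vertices with high probability (w.h.p.), and all other components are much smaller.

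Our purpose is to give a simple proof of the following theorem of Ding, Kim, Lubetzky and Peres \cite[Theorem~1]{DKLP}, which gives the diameter of $\GC$ in this whole range.

\begin{maintheorem}\label{mainthm}
Suppose that $\epsilon=\epsilon(n)\to0$ and $\epsilon^3n\to\infty$, and put $p=(1+\epsilon)/n$. Then w.h.p.\ the largest component $\GC$ of $\cG(n,p)$ satisfies
\[ \diam(\GC)=\frac{3+o(1)}{\epsilon}\log(\epsilon^3n)\,. \]
\end{maintheorem}

The diameter was determined below the window by {\L}uczak \cite{Luczak98}, and inside it by Nachmias and Peres \cite{NP08} and by Addario-Berry, Broutin and Goldschmidt \cite{ABG}. For fixed $\epsilon>0$ see \cite{BJR,CL,FR}. We know of two earlier proofs of Theorem~\ref{mainthm}. The one in \cite{DKLP} first replaces $\GC$ by a contiguous model, constructed in the companion paper \cite{Anatomy}, and then develops large deviation estimates for first-passage percolation on the kernel of that model. Riordan and Wormald \cite{RW} compare neighborhoods with branching processes, precisely enough to locate the diameter up to an additive error of order $1/\epsilon$.

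The main obstacle is that $N=\epsilon^3n$ may grow arbitrarily slowly. The natural error probabilities are powers of $N$, so they do not survive a union bound over $n$ vertices. We proceed in three steps.
\begin{enumerate}[\indent 1.]
\item A long geodesic contains about $1/\epsilon$ slightly shorter ones, all of the same length $k$, that extend by $1/\epsilon$ edges at both ends. Each extension has probability $O(\epsilon)$. Counting only these gains a factor of $\epsilon^3$, so in effect there are $N\e^{\epsilon k}$ paths to rule out rather than $n\e^{\epsilon k}$.
\item Cut a given path into blocks of length $1/\epsilon$. The neighborhood of a block fails to grow with probability about $\e^{-2}$, and two growing blocks somewhat more than $\log N$ blocks apart create a shortcut. So the path is a geodesic with probability at most roughly $\e^{-2(\epsilon k-\log N)}$. The product with the count in Step~1 is $N^3\e^{-\epsilon k}$, which accounts for the constant $3$.
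\item For the lower bound, withhold a few edges and remove the giant component. The rest is subcritical and has many components of height nearly $\epsilon^{-1}\log N$. The withheld edges attach two of them to vertices of the giant that are themselves nearly $\epsilon^{-1}\log N$ apart.
\end{enumerate}
The small probability in Step~2 arises as a product over blocks, so neighborhood growth need only be estimated up to an additive $o(1)$ in probability. This is what makes the proof short. It involves no 2-core, kernel, configuration model or conditioned branching process. The only results we quote are the Harris and BK inequalities and the classical size of the largest component.

\begin{remark*}
Several ingredients are borrowed. That the diameter is realized by two tall pieces attached at a typical distance is the picture of both \cite{DKLP} and \cite{RW}, and both papers bound distances by growing two neighborhoods until they meet. Sprinkling is classical (see \cite{AKS}), as is comparison with a fractional linear map (see \cite{Agresti}). Lemma~\ref{lem-arm} is a form of Kolmogorov's survival estimate; such an estimate was applied to critical diameters in \cite{NP08}. The conditioning in Lemma~\ref{lem-dual} is the usual duality argument, as in \cite{NP07}. To our knowledge, the count of geodesics in Steps~1 and~2 is new. We do not recover the finer error term of \cite{RW}, nor do we treat the separate theorem of \cite{DKLP} on the 2-core and kernel.
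\end{remark*}

Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:growth} estimates the growth of neighborhoods. The upper and lower bounds of Theorem~\ref{mainthm} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $\epsilon$ and $p$ are as in Theorem~\ref{mainthm}, $n$ is large, $0<\delta<1$ is fixed, and
\[ N=\epsilon^3n\,,\qquad L=\log N\,,\qquad r=\lceil 1/\epsilon\rceil\,. \]
Note that $\epsilon n=N/\epsilon^2$ and $L=N^{o(1)}$. Paths are self-avoiding, and the length of a path is its number of edges. A path is a \emph{geodesic} if its length equals the distance between its endpoints.

We generate $G\sim\cG(n,p)$ on the vertex set $[n]$ as the union of independent graphs $G_1\sim\cG(n,p_1)$ and $G_2\sim\cG(n,p_2)$, where
\[ p_2=\frac{\epsilon}{L^2n}\,,\qquad (1-p_1)(1-p_2)=1-p\,. \]
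Since $p-p_2\le p_1\le p$, we have $np_1=1+(1+o(1))\epsilon$.

The following theorem is needed only for the lower bound. A short proof appears in \cite{NP07}.

\begin{theorem}[\cite{Bollobas,Luczak90}]\label{thm-sizes}
Let $\eta=\eta(m)\to0$ with $\eta^3m\to\infty$. W.h.p., the largest component of $\cG(m,\frac{1+\eta}m)$ has $(2+o(1))\eta m$ vertices, and the largest component of $\cG(m,\frac{1-\eta}m)$ has $(2+o(1))\eta^{-2}\log(\eta^3m)$ vertices.
\end{theorem}

The upper bound uses two inequalities, valid for any finite random graph with independent edges. Harris's inequality \cite{Harris} states that $\P(\mathcal A\cap\mathcal B)\le\P(\mathcal A)\P(\mathcal B)$ if $\mathcal A$ is increasing and $\mathcal B$ is decreasing. The BK inequality \cite{BK} states that if $\mathcal A$ and $\mathcal B$ are increasing, then the probability that they are witnessed by disjoint sets of edges is at most $\P(\mathcal A)\P(\mathcal B)$.

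\section{Neighborhoods in near-critical random graphs}\label{sec:growth}

Given a set $A$ of vertices in a graph, let $Z_t$ be the number of vertices at distance exactly $t$ from $A$, and let $Y_t=Z_0+\dots+Z_t$. One estimate serves on both sides of the critical point.

\begin{lemma}\label{lem-laplace}
Fix $\sigma\in\{-1,1\}$. Let $m=(1+o(1))n$, $mq=1+(\sigma+o(1))\epsilon$ and $0<v=o(\epsilon n)$. There is $\nu=1+(\sigma+o(1))\epsilon$ such that in $\cG(m,q)$, for every vertex set $A$, every integer $t\ge0$ and every $0<\theta\le4\epsilon$,
\[ \E\big[\e^{-\theta Z_t}\one_{\{Y_t\le v\}}\big]\le \e^{-\theta_t|A|}\,,\qquad\text{where}\quad
\frac1{\theta_t}=\frac{\nu^{-t}}{\theta}+\frac12\sum_{i=1}^t\nu^{-i}\,. \]
\end{lemma}

\begin{proof}
Put $\nu=q(m-v)(1-qv)(1-4\epsilon^2)$, which has the stated form, and let $f(x)=\nu x/(1+x/2)$. As $\nu\le1+2\epsilon$, the increasing function $f$ maps $(0,4\epsilon]$ into itself. As $1/f(x)=\nu^{-1}(1/x+1/2)$, its $t$-th iterate at $\theta$ is $\theta_t$.

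Given the first $t$ steps of breadth-first search from $A$, the variable $Z_{t+1}$ has law $\Bin(m-Y_t,\,1-(1-q)^{Z_t})$. If $Y_t\le v$, its mean is at least $q(m-v)(1-qv)Z_t$. Any binomial variable $X$ satisfies $\E\e^{-\theta X}\le\exp(-(1-\e^{-\theta})\E X)$, and
\[ 1-\e^{-\theta}\ge\theta(1-\theta/2)\ge(1-4\epsilon^2)\frac{\theta}{1+\theta/2}\,. \]
Since $Y_{t+1}\ge Y_t$, we get
\[ \E\big[\e^{-\theta Z_{t+1}}\one_{\{Y_{t+1}\le v\}}\big]\le\E\big[\e^{-f(\theta)Z_t}\one_{\{Y_t\le v\}}\big]\,. \]
Iterating down to $Z_0=|A|$ proves the lemma.
\end{proof}

\subsection{Supercritical neighborhoods}
Set
\begin{equation}\label{eq-V-w}
V=\big\lceil L^2\sqrt N/\epsilon^2\big\rceil\,,\qquad w=\big\lceil(\tfrac12+\delta)L\big\rceil\,.
\end{equation}

\begin{lemma}\label{lem-grow}
Let $m=n-o(\epsilon n)$, and let $A$ be a set of $r$ vertices of $\cG(m,p_1)$. Then $\P(Y_{wr}\le V)\le\e^{-2}+o(1)$.
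\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-laplace} with $\sigma=1$, $v=V$ and $\theta=1/(\epsilon LV)=\epsilon N^{-1/2+o(1)}$. Let $I$ be the set of the $r$ integers $t$ with $(w-1)r<t\le wr$. Uniformly over $t\in I$ we have $\nu^t\ge N^{1/2+\delta-o(1)}$, and hence
\[ \frac1{\theta_t}\le\frac{N^{-\delta+o(1)}}{\epsilon}+\frac1{2(\nu-1)}=\frac{1+o(1)}{2\epsilon}\,. \]
If $Y_{wr}\le V$, then the average of $\theta Z_t$ over $t\in I$ is at most $\theta V/r\le1/L$, so by convexity the average of $\e^{-\theta Z_t}$ is at least $\e^{-1/L}$. Therefore
\[ \e^{-1/L}\,\P(Y_{wr}\le V)\le\frac1r\sum_{t\in I}\E\big[\e^{-\theta Z_t}\one_{\{Y_t\le V\}}\big]\le\max_{t\in I}\e^{-\theta_tr}\le\e^{-2+o(1)}\,.\qedhere \]
\end{proof}

\subsection{Subcritical neighborhoods}
Set
\begin{equation}\label{eq-h}
h=\lfloor(1-\delta)L/\epsilon\rfloor\,,
\end{equation}
and call a vertex of a graph \emph{tall} if some vertex is at distance exactly $h$ from it.

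\begin{lemma}\label{lem-tall}
Let $m=n-(2+o(1))\epsilon n$, so that $mp=1-(1+o(1))\epsilon$. Then w.h.p.\ $\cG(m,p)$ has at least $N^{\delta/2}/(3\epsilon^2)$ tall vertices.
\end{lemma}

\begin{proof}
Fix a set $A$ of $s=\lceil N^{1-\delta/2}/\epsilon\rceil$ vertices, and apply Lemma~\ref{lem-laplace} with $\sigma=-1$, $v=\epsilon n/L$ and $\theta=\epsilon$. Here
\[ \frac1{\theta_h}\le\nu^{-h}\Big(\frac1\epsilon+\frac1{2(1-\nu)}\Big)=\frac{N^{1-\delta+o(1)}}{\epsilon}\,, \]
so $\theta_hs\to\infty$. Counting paths gives $\E Y_h\le s\sum_{j\ge0}(mp)^j=O(s/\epsilon)=o(v)$. Thus
\[ \P(Z_h=0)\le\P(Y_h>v)+\e^{-\theta_hs}=o(1)\,. \]
Let $T$ be the set of tall vertices. If a vertex is at distance $h$ from $A$, then a nearest vertex of $A$ is tall. Hence $\P(A\cap T=\emptyset)=o(1)$. On the other hand, by symmetry, the probability that $A$ meets $T$ given $|T|$ is at most $s|T|/m$. It follows that
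\[ \P\big(|T|\le m/(2s)\big)\le2\,\P(A\cap T=\emptyset)=o(1)\,, \]
and $m/(2s)=(\frac12+o(1))N^{\delta/2}/\epsilon^2$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we bound the diameters of all components at once. Set
\[ b=\lceil(3+5\delta)L\rceil\,,\qquad k=br-1\,. \]

\begin{theorem}\label{thm-upper}
W.h.p., $G$ has no geodesic of length $k+3r$. In particular, w.h.p.\ $\diam(\GC)\le(3+5\delta+o(1))L/\epsilon$.
\end{theorem}

Fix a path $P$ of length $k$ in the complete graph on $[n]$, and define
\[ g=\P(P\text{ is a geodesic of }G\mid P\subset G)=\P(P\text{ is a geodesic of }G\cup P)\,. \]
By symmetry, $g$ does not depend on the choice of $P$. We first reduce Theorem~\ref{thm-upper} to a bound on $g$, and then prove that bound.

\subsection{Counting geodesics}
Let $\pi_t$ be the probability that $G$ contains a path of length $t$ starting at a given vertex.

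\begin{lemma}\label{lem-arm}
We have $\pi_r=O(\epsilon)$.
\end{lemma}

\begin{proof}
Fix a vertex $x$, and let $R$ be the set of starting points of paths of length $t$ in $G-x$. Then $\E|R|\le n\pi_t$, and a path of length $t+1$ starts at $x$ exactly when $x$ has a neighbor in $R$. By Jensen's inequality,
\[ \pi_{t+1}=1-\E(1-p)^{|R|}\le1-\e^{-\lambda\pi_t}\,,\qquad\text{where }\lambda=-n\log(1-p)\in[1,1+2\epsilon]\,. \]
For $z>0$ we have $1/(1-\e^{-z})=\frac12+\frac12\coth\frac z2\ge\frac12+\frac1z$. Hence $1/\pi_{t+1}\ge\frac12+1/(\lambda\pi_t)$ for $t<r$, and so $1/\pi_r\ge\frac12r\lambda^{-r}$. Finally, $\lambda^r\le\e^{2\epsilon r}=O(1)$.
\end{proof}

\begin{lemma}\label{lem-count}
The probability that $G$ has a geodesic of length $k+3r$ is $O(N\e^{\epsilon k}g)$.
\end{lemma}

\begin{proof}
Call a path of $G$ \emph{extendable} if $G$ contains two paths of length $r$, one starting at each of its endpoints, that share no edge with it or with each other. Let $X$ be the number of extendable geodesics of length $k$.

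Condition on $P\subset G$. As functions of the remaining edges, the event that $P$ is a geodesic is decreasing, and the event that $P$ is extendable is increasing. The latter has probability at most $\pi_r^2$ by the BK inequality. By Harris's inequality, both occur with probability at most $\pi_r^2g$. Summing over the choices of $P$,
\[ \E X\le n^{k+1}p^k\pi_r^2\,g\le n\,\e^{\epsilon k}\pi_r^2\,g\,. \]
If $x_0x_1\cdots x_{k+3r}$ is a geodesic, then $x_i\cdots x_{i+k}$ is an extendable geodesic for every $r\le i\le2r$, so $X\ge r$. By Markov's inequality and Lemma~\ref{lem-arm}, this has probability at most $\E X/r=O(\epsilon^3n\,\e^{\epsilon k}g)$.
\end{proof}

\subsection{Finding a shortcut}

\begin{lemma}\label{lem-shortcut}
We have $g\le N^{-4-6\delta+o(1)}$.
\end{lemma}

\begin{proof}
Recall $V$ and $w$ from \eqref{eq-V-w}, and note that $r\le V$ and $bV=o(\epsilon n)$. Split the $br$ vertices of $P$ into consecutive blocks $A_1,\dots,A_b$ of size $r$. Using only $G_1$, we grow disjoint sets $S_i\supset A_i$ for $i=1,\dots,b$ in turn. At stage $i$, let
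\[ U_i=[n]\setminus\big(S_1\cup\dots\cup S_{i-1}\cup A_{i+1}\cup\dots\cup A_b\big)\,. \]
Run breadth-first search from $A_i$ in $G_1[U_i]$ up to depth $wr$, testing one pair of vertices at a time, and stop early if the number of vertices reached (including $A_i$) becomes $V$. Let $S_i$ be the set of vertices reached. Call $i$ \emph{good} if $|S_i|=V$, and \emph{bad} otherwise.

Every pair tested before stage $i$ has an endpoint in $S_1\cup\dots\cup S_{i-1}$. So, given the earlier stages, $G_1[U_i]$ is distributed as $\cG(|U_i|,p_1)$, where $|U_i|\ge n-bV$. By Lemma~\ref{lem-grow}, applied to the worst value of $|U_i|$ in this range, the conditional probability that $i$ is bad is at most a deterministic $\rho=\e^{-2}+o(1)$. Thus any $j$ prescribed indices are all bad with probability at most $\rho^j$.

If no two good indices differ by $2w+2$ or more, then there is some $i\in[b]$ such that all indices outside $\{i,\dots,i+2w+1\}$ are bad. Since $b-2w-2=(2+3\delta)L+O(1)$, the probability of this is at most
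\begin{equation}\label{eq-window}
b\,\rho^{\,b-2w-2}=N^{-4-6\delta+o(1)}\,.
\end{equation}

Otherwise choose good indices $i,j$ with $j-i\ge2w+2$, and reveal $G_2$. An edge of $G_2$ between $S_i$ and $S_j$ gives a path of length at most $2wr+1$ from $A_i$ to $A_j$. Along $P$ these blocks are at distance at least $(2w+1)r+1$, so $P$ is then not a geodesic of $G\cup P$. The probability that there is no such edge is
\begin{equation}\label{eq-sprinkle}
(1-p_2)^{V^2}\le\exp\Big(-\frac{\epsilon}{L^2n}\cdot\frac{L^4N}{\epsilon^4}\Big)=\e^{-L^2}=N^{-L}\,.
\end{equation}
Hence $g$ is at most the sum of \eqref{eq-window} and \eqref{eq-sprinkle}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-upper}}]
We have $\e^{\epsilon k}=N^{3+5\delta+o(1)}$. By Lemmas~\ref{lem-count} and~\ref{lem-shortcut}, a geodesic of length $k+3r$ exists with probability at most
\[ N^{1+(3+5\delta)-(4+6\delta)+o(1)}=N^{-\delta+o(1)}=o(1)\,. \]
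Subpaths of geodesics are geodesics, so w.h.p.\ every component has diameter less than $k+3r=(3+5\delta+o(1))L/\epsilon$.
\end{proof}

\section{The lower bound}\label{sec:lower}

It remains to find two distant vertices in $\GC$. Recall $h$ from \eqref{eq-h}.

\begin{theorem}\label{thm-lower}
W.h.p., $\diam(\GC)\ge3h+3>(3-3\delta)L/\epsilon$.
\end{theorem}

\subsection{Outside the giant component}
Rank disjoint vertex sets by size, breaking ties by their least elements, and let $C$ be the vertex set of the top-ranked component of $G_1$. Let $H=G-C$ be the graph induced by $G$ on $[n]\setminus C$, and let $T$ be the set of tall vertices of $H$. Put $K=3L/\epsilon^2$, and note that $K=o(\epsilon n)$.

\begin{lemma}\label{lem-dual}
W.h.p., $|C|=(2+o(1))\epsilon n$, every component of $H$ has at most $K$ vertices, and $|T|\ge N^{\delta/2}/(3\epsilon^2)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-sizes}, there is a deterministic $\gamma=o(1)$ such that w.h.p.\ $|C|$ is within $\gamma\epsilon n$ of $2\epsilon n$. Fix a set $S$ whose size is in this range. Let $\mathcal B$ be the event that $G-S$ has a component with more than $K$ vertices, or has fewer than $N^{\delta/2}/(3\epsilon^2)$ tall vertices. Since $(n-|S|)p=1-(1+o(1))\epsilon$, Theorem~\ref{thm-sizes} and Lemma~\ref{lem-tall} give $\P(\mathcal B)=o(1)$, uniformly in $S$.

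Write $\{C=S\}=\mathcal E\cap\mathcal E'$, where $\mathcal E$ is the event that $S$ is the vertex set of a component of $G_1$, and $\mathcal E'$ is the event that all components of $G_1-S$ rank below $S$. The event $\mathcal E$ depends only on pairs meeting $S$, while $\mathcal E'$ and $\mathcal B$ depend only on the other pairs. Moreover $\mathcal B^c\subset\mathcal E'$, because $G_1\subset G$ and $K<|S|$. Therefore
\[ \P(\mathcal B\mid C=S)=\P(\mathcal B\mid\mathcal E')\le\frac{\P(\mathcal B)}{1-\P(\mathcal B)}=o(1)\,.\qedhere \]
\end{proof}

\subsection{Attaching two components}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-lower}}]
Let $W$ be the number of pairs $(y,y')\in[n]^2$ with $\dist_G(y,y')\le h$. Counting paths,
\[ \E W\le n\sum_{j=0}^h(1+\epsilon)^j\le\frac{2nN^{1-\delta}}{\epsilon}=2N^{-\delta}(\epsilon n)^2\,. \]
So by Markov's inequality, w.h.p.
\begin{equation}\label{eq-W}
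\E[W\mid G_1,H]\le N^{-\delta/2}(\epsilon n)^2\,.
\end{equation}
From now on we condition on $G_1$ and $H$, assuming that they satisfy \eqref{eq-W} and the conclusions of Lemma~\ref{lem-dual}. This reveals nothing about the edges of $G_2$ that meet $C$. Since $G_1$ has no edge leaving $C$, the pairs between $C$ and $H$ are edges of $G$ independently with probability $p_2$.

Call an edge $xy$ of $G$ with $x\in T$ and $y\in C$ a \emph{link}. The number of links is binomial with mean
\[ M=|T|\,|C|\,p_2\ge N^{\delta/2}/(3L^2)\to\infty\,, \]
so w.h.p.\ it is at least $M/2$. Call a link $xy$ \emph{shared} if some other edge joins $C$ to the component of $x$ in $H$. The expected number of shared links is at most
\[ M\cdot K|C|p_2=O(M/L)=o(M)\,. \]
Call an ordered pair of distinct links $xy,x'y'$ \emph{close} if $y$ and $y'$ are within distance $h$ in $G$ with these two edges deleted. This distance condition is independent of the presence of the two edges, and it implies $\dist_G(y,y')\le h$. Hence, by \eqref{eq-W}, the expected number of close pairs is at most
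\[ p_2^2\,|T|^2\,\E[W\mid G_1,H]=o(M^2)\,. \]

By Markov's inequality, w.h.p.\ there are at least $M/3$ unshared links and at most $M^2/10$ close pairs. We can then choose distinct unshared links $xy,x'y'$ that do not form a close pair. The vertices $x,x'$ lie in distinct components of $H$, and each of these components is attached to the rest of $G$ by its link alone. As $x$ and $x'$ are tall, there are vertices $u,u'$ with $\dist_H(u,x)=\dist_H(u',x')=h$. A path in $G$ from $u$ to $u'$ must go to $x$ within $H$, cross $xy$, go from $y$ to $y'$ using neither link, cross $y'x'$, and go to $u'$ within $H$. Thus
\[ \dist_G(u,u')\ge h+1+(h+1)+1+h=3h+3\,. \]
Finally, $u$ and $u'$ lie in the component of $G$ that contains $C$. Every other component of $G$ is a component of $H$, and so has at most $K<|C|$ vertices. Hence $u,u'\in\GC$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{mainthm}}]
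By Theorems~\ref{thm-upper} and~\ref{thm-lower}, for every fixed $0<\delta<1$, w.h.p.
\[ 3-3\delta\le\frac{\epsilon\,\diam(\GC)}{\log(\epsilon^3n)}\le3+6\delta\,. \]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields \textbf{152} (2012), 367--406.

\bibitem{Agresti} A. Agresti, \emph{Bounds on the extinction time distribution of a branching process}, Adv. in Appl. Probab. \textbf{6} (1974), 322--335.

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{Largest random component of a $k$-cube}, Combinatorica \textbf{2} (1982), 1--7.

\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{Bollobas} B. Bollob\'as, \emph{The evolution of random graphs}, Trans. Amer. Math. Soc. \textbf{286} (1984), 257--274.

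\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms \textbf{31} (2007), 3--122.

\bibitem{CL} F. Chung and L. Lu, \emph{The diameter of sparse random graphs}, Adv. in Appl. Math. \textbf{26} (2001), 257--279.

\bibitem{DKLP} J. Ding, J.H. Kim, E. Lubetzky and Y. Peres, \emph{Diameters in supercritical random graphs via first passage percolation}, Combin. Probab. Comput. \textbf{19} (2010), 729--751.

\bibitem{Anatomy} J. Ding, J.H. Kim, E. Lubetzky and Y. Peres, \emph{Anatomy of a young giant component in the random graph}, Random Structures Algorithms \textbf{39} (2011), 139--178.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.

\bibitem{FR} D. Fernholz and V. Ramachandran, \emph{The diameter of sparse random graphs}, Random Structures Algorithms \textbf{31} (2007), 482--516.

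\bibitem{Harris} T.E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Luczak90} T. {\L}uczak, \emph{Component behavior near the critical point of the random graph process}, Random Structures Algorithms \textbf{1} (1990), 287--310.

\bibitem{Luczak98} T. {\L}uczak, \emph{Random trees and random graphs}, Random Structures Algorithms \textbf{13} (1998), 485--500.

\bibitem{NP07} A. Nachmias and Y. Peres, \emph{Component sizes of the random graph outside the scaling window}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{3} (2007), 133--142.

\bibitem{NP08} A. Nachmias and Y. Peres, \emph{Critical random graphs: diameter and mixing time}, Ann. Probab. \textbf{36} (2008), 1267--1286.

\bibitem{RW} O. Riordan and N. Wormald, \emph{The diameter of sparse random graphs}, Combin. Probab. Comput. \textbf{19} (2010), 835--926.

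\end{thebibliography}

\end{document}
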